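\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ot}{\otimes}
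\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\corank}{corank}
\numberwithin{equation}{section}

\begin{document}
\title{On semisimplicity and order of vanishing\\ in false Tate curve extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $E$ be an elliptic curve over $\Q$ without complex multiplication, of any rank. For every $p$ in a set of primes of density one, we construct infinitely many extensions $\Q(\mu_{p^\infty},m^{1/p^\infty})$ in which Greenberg's semisimplicity conjecture holds for the twists of $E$ by all irreducible Artin representations of dimension greater than one. In fact the characteristic power series of these twists have only simple zeros. At the self-dual twists, the order of vanishing is $0$ or $1$ according to a root number. No assumption is made on the Iwasawa invariants of $E$.

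\medskip
\noindent Keywords and Phrases: Selmer groups, semisimplicity, characteristic element, order of vanishing.

\smallskip
\noindent Mathematics Subject Classification 2020: 11G05, 11R23, 11R34.
\end{abstract}

\section{Introduction}

Coates, Fukaya, Kato, Sujatha and Venjakob \cite{CF+} attach a characteristic element to the Selmer group of an elliptic curve over a $p$-adic Lie extension, provided that their $\mathfrak M_H(G)$-conjecture holds. Its order of vanishing at an Artin representation $\rho$ should be the multiplicity of $\rho$ in the Selmer group. Lim \cite{Lim} derived formulas of this kind from Greenberg's semisimplicity conjecture \cite[Conjecture 1.12]{G} and its twisted form \cite[Conjecture 6.4]{Lim}. These conjectures assert that the cyclotomic Galois group acts semisimply on the dual Selmer group tensored with $\Qp$. For the eigenvalue $1$ alone, this amounts to the non-degeneracy of a $p$-adic height pairing.

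As Lim points out, there is little evidence for semisimplicity. The criterion in \cite[Lemma 4.6]{Lim} requires the $\la$-invariant to be a Selmer corank. The towers to which it is applied are those in which the dual Selmer group has rank one over the Iwasawa algebra of the Kummer subgroup, as in \cite{CFKS,DT}. This excludes every curve of rank at least two. Here we start with a curve of any rank, and construct towers in which the whole twisted conjecture holds for all the non-abelian twists at once.

Let $E$ be an elliptic curve over $\Q$ of conductor $N$. Throughout the paper, $p\ge5$ is a prime with the following properties.
\begin{itemize}
\item[$\mathbf{(H1)}$] $E$ has good ordinary reduction at $p$, and $a_p\not\equiv1\pmod p$.
\item[$\mathbf{(H2)}$] $\Gal(\Q(E[p])/\Q)\cong\mathrm{GL}_2(\Fp)$.
\item[$\mathbf{(H3)}$] $p\nmid\ord_\ell(j_E)$ for every prime $\ell$ of multiplicative reduction.
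\end{itemize}
If $E$ has no complex multiplication, these primes have density one \cite{S72,S81}. Define $\epsilon\in\{0,1\}$ by
\[ (-1)^\epsilon=\Big(\frac{-N}{p}\Big). \]
This sign is the root number of $E$ over the quadratic subfield of $\Q(\mu_p)$.

For a squarefree integer $m>1$, put $F_\infty=\Q(\mu_{p^\infty},m^{1/p^\infty})$. Let $\Q^\cyc$ be the cyclotomic $\Zp$-extension of $\Q$, and put
\[ G=\Gal(F_\infty/\Q),\qquad H=\Gal(F_\infty/\Q^\cyc),\qquad\Ga=G/H. \]
Fix a generator $\gamma$ of $\Ga$ and put $T=\gamma-1$. Let $\rho_n$ be induced from a faithful character of $\Gal(\Q(\mu_{p^n},m^{1/p^n})/\Q(\mu_{p^n}))$. The irreducible Artin representations of $G$ of dimension greater than one are the $\rho_n\ot\chi$, where $n\geq1$ and $\chi$ is a character of $\Ga$ of finite order. One has $\rho_n\ot\chi\cong\rho_n$ exactly when $\chi^{p^{n-1}}=1$, and the $\rho_n$ are the self-dual members of this list.

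We use the notation of \cite{Lim}. Thus $\Sel(E/L)$ is the $p$-primary Selmer group over $L$, and $X(E/L)$ is its Pontryagin dual. The integer $s_{E,\rho}$ is the multiplicity of $\rho$ in $X(E/L)\ot\bar\Q_p$, for any finite Galois extension $L$ through which $\rho$ factors. If $\rho$ is realized over the ring of integers $\Op$ of a finite extension of $\Qp$, we abbreviate the dual twisted Selmer group $X(\mathrm{tw}_\rho(E)/\Q^\cyc)$ to $X_\rho$.

\begin{theorem}\label{main}
There is a set $\cM$ of squarefree integers, having $\gg x/(\log x)^{7/12}$ members up to $x$, with the following property. Let $m\in\cM$, and let $\rho$ be any irreducible Artin representation of $G$ of dimension greater than one.
\begin{enumerate}
\item[$(i)$] $X_\rho$ is torsion over $\Op[[T]]$, and every zero of its characteristic power series $f_\rho$ is simple. In particular, Greenberg's semisimplicity conjecture holds for $X_\rho$.
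\item[$(ii)$] $\ord_{T=0}f_\rho=s_{E,\rho}\le1$. For $\rho=\rho_n$, this number is $\epsilon$.
\end{enumerate}
\end{theorem}

To pass to characteristic elements, we impose the standard condition which guarantees their existence.

\begin{theorem}\label{mainchar}
Suppose in addition that $X(E/\Q(\mu_{p^\infty}))$ is finitely generated over $\Zp$. Let $m\in\cM$, and let $\xi_E$ be a characteristic element of $X(E/F_\infty)$. For every $\rho$ as above, the evaluation $\Phi_\rho(\xi_E)$ of $\xi_E$ at $\rho$ satisfies
\[ \ord_{T=0}\Phi_\rho(\xi_E)=s_{E,\rho}=\begin{cases}\epsilon&\text{if $\rho$ is self-dual},\\0&\text{otherwise}.\end{cases} \]
\end{theorem}

Theorem \ref{main} also gives cases of Greenberg's conjecture in its original form.

\begin{corollary}\label{layers}
Let $m\in\cM$ and $L_n=\Q(m^{1/p^n})$. For every $n$,
\[ \corank_{\Zp}\Sel(E/L_n)=\corank_{\Zp}\Sel(E/\Q)+\epsilon n. \]
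The module $X(E/L_n^\cyc)$ is torsion, and it satisfies Greenberg's conjecture if $X(E/\Q^\cyc)$ does. This is the case when $\Sel(E/\Q)=0$.
\end{corollary}

The general conjecture remains open. Our integers $m$ are specially chosen, and we prove nothing about semisimplicity for $X(E/\Q^\cyc)$ itself, or about complex $L$-functions. The extra hypothesis of Theorem \ref{mainchar} is a case of Greenberg's $\mu=0$ conjecture. Over $\Q^\cyc$, that conjecture has recently been proved for all but finitely many $p$ by Geng and Zhai \cite{GZ}.

The proof locates the vertices of the Newton polygon of $f_{\rho_n}$. We take $m$ divisible by primes $q$ for which $q-1$ is divisible by different powers of $p$. When $f_{\rho_n}$ is evaluated at a point $t$, each $q$ imposes either the unramified or the transverse condition on a mod $p$ Selmer group, depending on the size of $t$. As $t$ moves towards the centre of the disc, the primes pass from the first condition to the second one at a time, apart from a first group which passes together. Each single passage produces an Eisenstein factor. The relevant mod $p$ Selmer groups do not depend on $n$, so one choice of primes serves the whole tower.

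Several tools come from Mazur and Rubin: transverse conditions and the Chebotarev argument \cite{MR04}, the description of Selmer groups by skew-hermitian matrices \cite{MR05}, and the use of ramified twists to shrink a mod $p$ Selmer group \cite{MR18}. The main difficulty is that Chebotarev's theorem does not control the diagonal entries of our matrices, which resemble the spins of \cite{FIMR}. We show that any diagonal will do.

Section \ref{alg} contains the linear algebra, and Section \ref{local} the local calculations. In Section \ref{sel} we compute the valuation of $f_{\rho_n}(t)$. The primes are chosen in Section \ref{primes}, and the theorems are proved in Section \ref{proofs}. Section \ref{ex} gives examples.

\section{Algebraic preliminaries}\label{alg}

\subsection{Zeros of power series}

Let $v$ be the valuation of $\bar\Q_p$ with $v(p)=1$. We normalize the length of finite $\Op$-modules by $\len(\Op/x)=v(x)$. Zeros of a power series are always taken in the open unit disc and counted with multiplicity. A zero $z$ lies \emph{above} (resp.\ \emph{below}) an interval $I$ if $v(z)$ is greater (resp.\ smaller) than every element of $I$.

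\begin{lemma}\label{newton}
Let $0\neq f\in\Zp[[T]]$, and let $I\subset(0,\infty)$ be a bounded interval of positive length. Suppose that $v(f(t))=y+xv(t)$ whenever $v(t)\in I$. Then every zero of $f$ lies above or below $I$, exactly $x$ of them lie above $I$, and the valuations of those below $I$ add up to $y-\mu(f)$.
\end{lemma}

\begin{proof}
As $v(f(t))$ is finite, no zero has valuation in $I$. For $v(t)\in I$, Weierstrass preparation then gives $v(f(t))=\mu(f)+\sum_z\min(v(t),v(z))$.
\end{proof}

The zeros with valuation in a given range are the roots of a distinguished polynomial over $\Zp$. If their valuations add up to $1$, this polynomial is Eisenstein, and so these zeros are simple.

\subsection{Lagrangians}

Put $\Delta=\Gal(\Q(\mu_p)/\Q)$ and $\Omega=\Fp[[T]]$. Let $\omega$ be the mod $p$ cyclotomic character and $e_j$ the idempotent of $\omega^j$. For $b\geq0$, set
\[ R_\infty=\Fp[[\Delta\times\Ga]]=\prod_{j\bmod p-1}\Omega e_j,\qquad R_b=R_\infty/T^{p^b}. \]
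Thus $R_b$ is the group algebra of $\Gal(\Q(\mu_{p^{b+1}})/\Q)$. These rings carry the involution $x\mapsto\bar x$ which inverts group elements, and $\bar e_j=e_{-j}$. The element $\delta=\gamma-\gamma^{-1}$ is a uniformizer of $\Omega$ with $\bar\delta=-\delta$. Sesquilinear forms are linear in the first variable. A \emph{Lagrangian} is a direct summand equal to its own orthogonal complement.

\begin{lemma}\label{lagr}
Let $\cH$ be a finitely generated projective $R_b$-module with a perfect hermitian form, and let $\cL,\cU$ be Lagrangians. There are isotropic submodules $P,P',Y,Y'$ and a linear map $\alpha:P\to TP'$ such that
\[ \cH=(P\oplus P')\perp(Y\oplus Y'),\quad \cL=P\oplus Y,\quad \cU=\{x+\alpha x:x\in P\}\oplus Y'. \]
\end{lemma}

\begin{proof}
Let $Z$ be the intersection of $\cL/T$ and $\cU/T$ in $\cH/T$. Choose summands $Y\subset\cL$ and $Y'\subset\cU$ lifting complements of $Z$. They pair perfectly modulo $T$, hence perfectly. So $\cH=\cH_1\perp(Y\oplus Y')$ for a submodule $\cH_1$. We have $\cL=P\oplus Y$ and $\cU=\cU_1\oplus Y'$, where $P=\cL\cap\cH_1$ and $\cU_1=\cU\cap\cH_1$ are Lagrangians of $\cH_1$. Both reduce to $Z$. Since $2$ is invertible, $P$ has an isotropic complement $P'$ in $\cH_1$, and $\cU_1$ is the graph of a map $P\to TP'$.
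\end{proof}

\subsection{Bordering a skew-hermitian form}

Let $R$ be $R_b$ or $R_\infty$, and let $\beta$ be a skew-hermitian form on a finitely generated projective $R$-module $P$. Let $\phi_1,\dots,\phi_d\in\Hom_R(P,R)$, and let $w=(w_{kl})$ be a skew-hermitian $d\times d$ matrix. For $0\le i\le d$, the \emph{bordered form} $\beta_i$ is the skew-hermitian form on $P\oplus Rz_1\oplus\dots\oplus Rz_i$ which extends $\beta$ and satisfies
\[ \beta_i(x,z_k)=\phi_k(x)\quad(x\in P),\qquad\beta_i(z_k,z_l)=w_{kl}. \]

Now take $R=R_\infty$. Let $r_j$ be the rank of $e_jP$, and assume that $r_j=r_{-j}$. Let $D_{i,j}\in\Omega$ be the determinant of the pairing defined by $\beta_i$ between the $e_j$- and $e_{-j}$-components. Put
\[ \la_i=\sum_j\ord_TD_{i,j}\in\Z_{\geq0}\cup\{\infty\}. \]
Let $\nu$ be the largest rank of a component of the radical of $\beta$, and put $i_0=\max(2,\nu+1)$. Note that $\la_0$ is finite when $\nu=0$.

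\begin{proposition}\label{border}
Suppose that $\beta\equiv0\pmod T$. Let $d\ge4+\max_jr_j$ with $d\equiv r_0\pmod2$. There are $\phi_1,\dots,\phi_d$ such that any diagonal entries $w_{kk}=-\bar w_{kk}$ can be completed to a skew-hermitian matrix $w$ with the following properties.
\begin{enumerate}
\item[$(a)$] $\la_i$ is finite for $i_0\le i\le d$.
\item[$(b)$] $\la_d\in\{0,1\}$ and $\la_d\equiv r_0+r_{(p-1)/2}\pmod2$.
\item[$(c)$] If $\nu=0$, then $\la_2=\la_0+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may treat each set $\{j,-j\}$ separately, and we look at the $e_j$-components of Gram matrices. If $j\neq-j$, all the off-diagonal entries $w_{kl}\in\Omega$ can be chosen independently. If $j=-j$, they are subject to $w_{lk}=-\bar w_{kl}$.

Write $r=r_j$, and let $c$ be the rank of the $e_j$-component of the radical. Choose bases in which $\beta$ has matrix $0_c\oplus A'$ with $\det A'\ne0$. Let $\psi_1,\dots,\psi_r$ be the coordinate functionals. We take
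\[ (\phi_1,\dots,\phi_d)=\begin{cases}(0,0,\psi_1,\dots,\psi_r,0,\dots,0)&\text{if }c=0,\\ (\psi_1,\psi_1,\psi_2,\dots,\psi_r,0,\dots,0)&\text{if }c\ge1.\end{cases} \]

\emph{Step 1: $(a)$ holds on a dense set of completions.} Regard $D_{i,j}$ as a polynomial in independent variables $w_{kl}$, $k\neq l$. We claim that it is non-zero for $i\ge i_0$.

If $c=0$, then $D_{i,j}$ is $\det A'$ times the determinant of the sum of $(w_{kl})_{k,l\le i}$ and a constant matrix. So the monomial $w_{12}w_{23}\cdots w_{i1}$ occurs in it.

If $c\geq1$, replace $z_1$ by $z_1-z_2$. The radical of $\beta$ then pairs perfectly with $z_2,\dots,z_{c+1}$, and trivially with all other basis vectors. Hence
\[ D_{i,j}=\pm\det A'\cdot\det(w'+\text{a constant matrix}), \]
where $w'$ is the Gram matrix of $z_1-z_2,z_{c+2},\dots,z_i$. If $w'$ has size one, its entry $w_{11}+w_{22}-w_{12}-w_{21}$ is not constant. Otherwise its off-diagonal entries are independent variables, and we argue as before. This proves the claim.

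A non-zero polynomial does not vanish on a non-empty $T$-adically open set of completions. For $j\ne-j$ this is clear. For $j=-j$, write $w_{kl}=x+\delta y$ and $w_{lk}=-x+\delta y$ with $x,y\in\Fp[[\delta^2]]$. This change of variables is invertible over the field of fractions, so the same conclusion holds.

Conditions $(b)$ and $(c)$ are open. It therefore suffices to find one completion which satisfies them.

\emph{Step 2: such a completion exists.} If $c\ge1$, set $w_{12}=w_{21}=w_{22}$ and replace $z_1$ by $z_1-z_2$, which is then orthogonal to $P$ and to $z_2$. In both cases, $r$ of the vectors $z_k$ now carry the functionals $\psi_1,\dots,\psi_r$. Together with $P$ they span a block of unit determinant, because $\beta\equiv0\pmod T$.

The other $d-r\ge4$ vectors are orthogonal to $P$. We make them orthogonal to the block just found, and divide them into mutually orthogonal blocks. If $j\neq0$, we use blocks of size two, and one of size three when $d-r$ is odd. If $j=0$, we use one block of size four and the rest of size two. When $c=0$, we let $z_1,z_2$ be the first two vectors of a block, which has size two if $j\neq0$ and size four if $j=0$. Write $u_1,u_2,\dots$ for the prescribed diagonal entries of a block.

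If $j\ne-j$, use
\[ \begin{pmatrix}u_1&1\\x&u_2\end{pmatrix},\qquad\begin{pmatrix}u_1&1&0\\0&u_2&1\\x&0&u_3\end{pmatrix}, \]
with $x$ chosen in each case to make the determinant $1$.

If $j=-j$, the $u_k$ are divisible by $\delta$. With $a\in\Fp$, use
\[ \begin{pmatrix}u_1&1\\-1&u_2\end{pmatrix},\qquad\begin{pmatrix}u_1&1&1\\-1&u_2&a\delta\\-1&a\delta&u_3\end{pmatrix},\qquad\begin{pmatrix}u_1&a\delta&1&0\\a\delta&u_2&0&1\\-1&0&u_3&0\\0&-1&0&u_4\end{pmatrix}. \]
The first and third determinants are units. The second is $u_2+u_3-2a\delta$ modulo $T^2$, and we choose $a$ so that it has order one. In the third matrix we choose $a$ so that $u_1u_2-a^2\delta^2$ has order exactly two.

The only block whose determinant is not a unit occurs for $j=(p-1)/2$, when $d-r_j$ is odd. This gives $(b)$. If $\nu=0$, then $D_{2,j}/D_{0,j}=w_{11}w_{22}-w_{12}w_{21}$. This has order two for $j=0$ and is a unit for every other $j$, which gives $(c)$.
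\end{proof}

\section{Elliptic curves over local fields}\label{local}

Let $\Sigma$ be a finite set of primes not dividing $Np$, and let $m$ be their product. We allow $\Sigma=\emptyset$, in which case $G=\Delta\times\Ga$, but we assume $m>1$ whenever $\rho_n$ appears. A \emph{discrete module} will mean a discrete $p$-primary $G$-module. The simple ones are the characters $\omega^j$. Write $\TT$ for the $p$-adic Tate module of $E$, and $I_\ell$ for an inertia group at $\ell$.

\subsection{Primes dividing $Np$}

At $p$ there is an exact sequence $0\to\TT^+\to\TT\to\TT^-\to0$, where $\TT^-$ is unramified of rank one.

\begin{lemma}\label{badprimes}
Let $D$ be a discrete module. Then $H^i(\Qp,\TT^\pm\ot D)=0$ for $i\ne1$. For $\ell\mid N$, one has $(\TT\ot D)^{I_\ell}=\TT^{I_\ell}\ot D$.
\end{lemma}

\begin{proof}
By (H1), each simple subquotient of $\TT^\pm\ot D$ is a power of $\omega$ times a non-trivial unramified character. Such a character is neither $1$ nor $\omega$, so the first assertion follows from local duality.

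The group $I_\ell$ acts trivially on $D$. If the reduction at $\ell$ is additive, then $E[p]^{I_\ell}=0$ because $p\ge5$. If it is multiplicative, then by (H3) the group $I_\ell$ acts on $\TT$ through the group topologically generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in a suitable basis. The second assertion follows in both cases.
\end{proof}

\subsection{A lattice for $\rho_n$}

Fix $n\geq1$ and a primitive $p^n$-th root of unity $\zeta$. Put $e=p^{n-1}(p-1)$ and $\pi=\zeta-1$. If $g\in G$ sends $\zeta$ to $\zeta^a$ and $m^{1/p^n}$ to $\zeta^cm^{1/p^n}$, let it act on $W_n=\Zp[\zeta]$ by $\zeta^i\mapsto\zeta^{ai+c}$. This realizes $\rho_n$. The ideals $\pi^iW_n$ are $G$-stable, and $G$ acts on $\pi^iW_n/\pi^{i+1}W_n$ by $\omega^i$.

\begin{lemma}\label{lattice}
Suppose that $\Op$ contains an element $\varpi$ of valuation $1/e$. Then $\rho_n$ is realized on an $\Op$-lattice $\cW$ with the following properties.
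\begin{enumerate}
\item[$(i)$] $\cW/\varpi\cong\bigoplus_{0\le i<e}(\Op/\varpi)(\omega^i)$.
\item[$(ii)$] If $q\mid m$ and $\tau$ generates the image of $I_q$ in $G$, then $(\tau-1)\cW=\varpi\cW$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cW\subset\Op[1/p]\ot_{\Zp}W_n$ have the basis $\varpi^{-i}\ot\pi^i$, $0\le i<e$. The ideal $\pi^kW_n$ is spanned over $\Zp$ by the elements $p^a\pi^i$ with $0\le i<e$ and $ae+i\ge k$. Hence $\varpi^{-k}\ot\pi^kW_n\subset\cW$ for all $k\ge0$. This shows that $\cW$ is $G$-stable and satisfies $(i)$.

The operator $\tau-1$ multiplies $W_n$ by a uniformizer. So it maps $\cW$ into $\varpi\cW$, and its determinant has valuation $1=ev(\varpi)$. This gives $(ii)$.
\end{proof}

\subsection{Kolyvagin primes}

\begin{defn}
A prime $q\nmid Np$ is a \emph{Kolyvagin prime} if $\Fr_q$ acts on $E[p]$ as a non-trivial unipotent element. Then $q\equiv1\pmod p$, and we put $h(q)=p^{v(q-1)-1}$. A prime $q\nmid Np$ is \emph{silent} if $\Fr_q$ has no eigenvalue in $\Fp$ on $E[p]$.
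\end{defn}

If $q$ is silent, then $H^0(\Q_q,E[p]\ot\omega^j)=0$ for all $j$. By duality and the Euler characteristic formula, all the groups $H^i(\Q_q,\TT\ot D)$ then vanish for every discrete module $D$.

Let $q$ be a Kolyvagin prime, and let $C_q$ be the line $E(\Q_q)[p]$. For a finite $\Fp$-space $M$ with trivial action of $\Gal(\bar\Q_q/\Q_q)$, define the \emph{transverse} subgroup $H^1_\tr\subset H^1(\Q_q,E[p]\ot M)$ to be the image of $H^1(\Q_q,C_q\ot M)$. Then
\begin{equation}\label{split}
H^1(\Q_q,E[p]\ot M)=H^1_\ur\oplus H^1_\tr,\qquad H^1_\ur\cong H^1_\tr\cong M,
\end{equation}
and both summands are isotropic for the Tate pairing. To see this, we may take $M=\Fp$. The groups $H^1(\Q_q,E[p])$ and $H^1(\Q_q,C_q)$ have dimension two, and the map between them has a kernel of dimension one. Its image contains a ramified class. It is isotropic because the Weil pairing vanishes on $C_q$.

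For $t\neq0$ in the maximal ideal of $\Op$, let $\kappa_t$ be the character of $\Ga$ sending $\gamma$ to $1+t$. Put
\[ D_t=\cW(\kappa_t)\ot\Qp/\Zp,\qquad A_t=\TT\ot D_t. \]
Let $B=p^b$, and suppose that $Bv(t)\le1/e$. Then $\Op/t^B$ is free over $\Omega/T^B$ via $T\mapsto t$. So Lemma \ref{lattice}$(i)$ gives an isomorphism of Galois modules
\begin{equation}\label{DtR}
D_t[t^B]\cong R_b^{\,c},\qquad c=p^{n-1}\dim_{\Fp}\Op/t,
\end{equation}
under which $t$ acts as $T$. Here the Galois group acts on $R_b$ by multiplication.

\begin{proposition}\label{kolylocal}
Let $q\mid m$ be a Kolyvagin prime with $h=h(q)\ge B$, and suppose that $Bv(t)\le1/e$. Let $\mathcal K_q$ be the kernel of $H^1(\Q_q,A_t[t^B])\to H^1(\Q_q,A_t)$.
\begin{enumerate}
\item[$(i)$] If $3hv(t)\le1/e$, then $\mathcal K_q=H^1_\ur$ and $\len H^1(\Q_q,A_t)=2ehv(t)$.
\item[$(ii)$] If $hv(t)\ge1/e$, then $\mathcal K_q=H^1_\tr$ and $\len H^1(\Q_q,A_t)=1$.
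\end{enumerate}
\end{proposition}

\begin{proof}
Since $h\geq B$, the decomposition group at $q$ acts trivially on $D_t[t^B]$, and \eqref{split} applies. By Lemma \ref{lattice}$(ii)$, we have $A_t^{I_q}=A_t[\varpi]$ and $H^1(I_q,A_t)=0$. So $H^0(\Q_q,A_t)$ and $H^1(\Q_q,A_t)$ are the kernel and cokernel of $\Fr_q-1$ on $A_t[\varpi]$.

This module is a sum of $e$ copies of $(\Op/\varpi)^2$, on each of which $\Fr_q$ acts by $\kappa_t(\Fr_q)\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Modulo $p$, the element $\kappa_t(\Fr_q)-1$ is a unit times $t^h$. Hence the kernel and cokernel are both isomorphic to $(\Op/(\varpi,t^{2h}))^e$. This gives the two lengths.

It also shows that $\mathcal K_q\cong H^0(\Q_q,A_t)/t^B\cong(\Op/t^B)^e$. By \eqref{split}, this group has the same order as $H^1_\ur$ and $H^1_\tr$, so one inclusion suffices in each case. Its elements are the classes of the cocycles $g\mapsto(g-1)y$, where $t^By=x\in H^0(\Q_q,A_t)$.

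In case $(i)$, $y$ is killed by $t^{2h+B}$, which divides $\varpi$. So $y$ is fixed by $I_q$, and the class is unramified. In case $(ii)$, $x$ lies in $C_q\ot D_t[\varpi]$. Since $\varpi t^B$ divides $p$, we can choose $y$ in the Galois submodule $C_q\ot D_t[\varpi t^B]$. The cocycle then takes values in $C_q\ot D_t[t^B]$, and the class is transverse.
\end{proof}

\section{Selmer groups over false Tate curve extensions}\label{sel}

\subsection{A square presentation}

Let $G_S$ be the Galois group of the maximal extension of $\Q$ unramified outside $Npm\infty$. For a discrete module $D$, put
\[ \cS^\Sigma(D)=\ker\Big(H^1(G_S,\TT\ot D)\lra H^1(\Qp,\TT^-\ot D)\oplus\bigoplus_{\ell\mid N}H^1(I_\ell,\TT\ot D)\Big). \]
No condition is imposed at the primes of $\Sigma$. Following \cite{Nek,FK}, let $\bH^i(D)$ be the cohomology of the Selmer complex
\[ \mathrm{Cone}\Big(C^\bullet(G_S,\TT\ot D)\oplus\bigoplus_{\ell\mid Np}U_\ell\lra\bigoplus_{\ell\mid Np}C^\bullet(\Q_\ell,\TT\ot D)\Big)[-1], \]
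where $U_p=C^\bullet(\Qp,\TT^+\ot D)$, and $U_\ell=C^\bullet(\mathbb F_\ell,\TT^{I_\ell}\ot D)$ for $\ell\mid N$. This complex is an exact functor of $D$.

\begin{lemma}\label{complex}
We have $\bH^1(D)=\cS^\Sigma(D)$, and $\bH^i(D)=0$ for $i\ne1,2$. In particular, $\cS^\Sigma$ is left exact. If $D$ is finite, then $\bH^1(D)$ and $\bH^2(D)$ are finite of the same order.
\end{lemma}

\begin{proof}
By Lemma \ref{badprimes}, we have $H^0(G_S,\TT\ot D)=0$, and each map $U_\ell\to C^\bullet(\Q_\ell,\TT\ot D)$ is bijective on $H^0$ and injective on $H^1$. This determines $\bH^0$ and $\bH^1$.

For finite $D$, the Tate dual of $\TT\ot D$ also has no invariants. By the Poitou--Tate sequence, $H^2(G_S,\TT\ot D)$ therefore surjects onto the sum of the local groups $H^2$ at the primes dividing $Npm$. So $\bH^3=0$. The higher groups vanish because $p$ is odd.

For $D=\omega^j$, the global Euler characteristic is $-1$. The terms at $p$ contribute $-1+2$, and those at $\ell\mid N$ contribute $0$. The total is zero, and the last assertion follows by d\'evissage.
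\end{proof}

Let $\Map$ denote continuous maps. By Shapiro's lemma and the description of the local conditions in \cite{CG} (see \cite[Lemma 4.1]{Lim}),
\[ \cS^\Sigma(\Map(G,\Qp/\Zp))=\Sel(E/F_\infty). \]
Indeed, over $F_\infty$ the unramified classes at $\ell\mid N$ are trivial, and the local $H^1$ vanishes at $q\mid m$. Similarly, let $\rho=\rho_n\ot\chi$ be realized on an $\Op$-lattice $W$. Then $H^1(I_q,W\ot E[p^\infty])=0$ for $q\mid m$, and so
\begin{equation}\label{Xrho}
\cS^\Sigma(W\ot\Map(\Ga,\Qp/\Zp))=X_\rho^\vee.
\end{equation}

\begin{proposition}\label{square}
Write $X=X(E/F_\infty)$.
\begin{enumerate}
\item[$(i)$] $\cS^\Sigma(D)=\Hom_G(X,D)$ for every discrete module $D$.
\item[$(ii)$] $X$ is the cokernel of an endomorphism $\theta$ of a finitely generated projective $\Zp[[G]]$-module $\mathcal P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Restriction to $F_\infty$ gives a map $\cS^\Sigma(D)\to\Hom_G(X,D)$ of left exact functors. It is bijective for coinduced modules, and this gives $(i)$.

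Embedding $D$ in an injective discrete module, we deduce that $\Ext^1(X,D)$ embeds in $\bH^2(D)$. So $\dim\Ext^1(X,\omega^j)\le\dim\Hom(X,\omega^j)<\infty$ for all $j$. In a minimal projective presentation $\mathcal P_1\to\mathcal P\to X\to0$, these two dimensions are the multiplicities of the projective cover of $\omega^j$ in $\mathcal P_1$ and $\mathcal P$. Thus $\mathcal P_1$ is isomorphic to a summand of $\mathcal P$, which gives $(ii)$.
\end{proof}

It follows that $X_\rho=(W^*\ot X)_H$. This is the cokernel of the endomorphism $\theta_\rho$ induced by $\theta$ on the free $\Op[[T]]$-module $(W^*\ot\mathcal P)_H$. We normalize
\[ f_\rho=\det\theta_\rho,\qquad f_n=f_{\rho_n}\in\Zp[[T]]. \]
The determinant can be computed after inverting $p$, so it does not depend on the lattice $W$. It is non-zero exactly when $X_\rho$ is torsion, and it is then a characteristic power series. Twisting and specializing, we obtain
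\begin{equation}\label{twist}
f_{\rho_n\ot\chi}(T)=f_n\big(\chi(\gamma)(1+T)-1\big),\qquad v(f_n(t))=\len\cS^\Sigma(D_t).
\end{equation}

\subsection{Values of the characteristic power series}

Let $B=p^b$, and let $Q$ be a finite set of Kolyvagin primes with $h(q)\geq B$. Define
\[ S_b(Q)=\{x\in\cS^Q(R_b):\ x\text{ is transverse at every }q\in Q\}, \]
and put $\la_b(Q)=\dim_{\Fp}S_b(Q)$. These do not involve $n$.

\begin{proposition}\label{value}
Suppose that $\Sigma$ consists of two disjoint sets $Q,Q'$ of Kolyvagin primes with $h(q)\ge B$, together with some silent primes. Suppose that $\la_b(Q)<B$. Let $t\in\bar\Q_p$ have valuation $s>0$, where
\[ eBs\le1,\qquad 3eh(q)s\le1\quad(q\in Q'),\qquad eh(q)s\ge1\quad(q\in Q). \]
Then
\[ v(f_n(t))=|Q|+p^{n-1}\Big(\la_b(Q)+2(p-1)\sum_{q\in Q'}h(q)\Big)s. \]
\end{proposition}

For $Q=\emptyset$, this is a form of the Kida formula of Hachimori and Matsuno \cite{HM}.

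\begin{proof}
Enlarge $\Op$ so that it contains $t$ and $\varpi$. Let $\cS_0$ be the kernel of
\begin{equation}\label{loc}
\cS^\Sigma(D_t)\lra\bigoplus_{q\in Q\cup Q'}H^1(\Q_q,A_t).
\end{equation}
By left exactness, $\cS_0[t^B]$ consists of the classes in $\cS^\Sigma(D_t[t^B])$ which lie in $\mathcal K_q$ for all $q\in Q\cup Q'$. Every class is locally trivial at the silent primes. So \eqref{DtR} and Proposition \ref{kolylocal} give $\cS_0[t^B]\cong S_b(Q)^c$.

Since $\la_b(Q)<B$, this group is killed by $t^{B-1}$. Hence $\cS_0=\cS_0[t^B]$, and
\[ \len\cS_0=p^{n-1}\la_b(Q)s. \]
In particular, $\bH^1(D_t)$ is finite. Lemma \ref{complex}, applied to $D_t[p]$, shows that $\bH^2(D_t)$ has the same corank. So it is finite too.

We claim that \eqref{loc} is surjective. Let $\bH_0^i$ be the cohomology of the Selmer complex with the additional local conditions $U_q=0$ for $q\in Q\cup Q'$. There is an exact sequence
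\[ \bH^1(D_t)\lra\bigoplus_{q\in Q\cup Q'}H^1(\Q_q,A_t)\lra\bH_0^2(D_t)\lra\bH^2(D_t), \]
so $\bH_0^2(D_t)$ is finite. As in the proof of Lemma \ref{complex}, we have $\bH^3_0(D_t[p])=0$. Thus $\bH_0^2(D_t)$ is also divisible, and therefore zero. This proves the claim.

The formula now follows from \eqref{twist} on adding the local lengths of Proposition \ref{kolylocal} to $\len\cS_0$.
\end{proof}

\subsection{The Selmer group over $\Q(\mu_p)$}

From now on, put $r_j=\dim_{\Fp}e_jS_0(\emptyset)$.

\begin{lemma}\label{parity}
We have $r_j=r_{-j}$ and $r_0+r_{(p-1)/2}\equiv\epsilon\pmod2$.
\end{lemma}

\begin{proof}
The Selmer structures on $E[p]\ot\omega^j$ and $E[p]\ot\omega^{-j}$ are dual. In the Greenberg--Wiles formula (cf.\ \cite[Proposition 2.3.5]{MR04}), the prime $p$ contributes $1$, the real place contributes $-1$, and all other terms vanish. Hence $r_j=r_{-j}$.

Over $\Q(\mu_p)$, our local conditions on $E[p^\infty]$ are the classical ones. Above $p$, this follows from (H1) and \cite[Proposition 2.5]{G}. Above $\ell\mid N$, the group $E[p^\infty]^{I_\ell}$ is divisible, so the unramified classes vanish. Thus $S_0(\emptyset)\cong\Sel(E/\Q(\mu_p))[p]$.

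It follows that $r_0+r_{(p-1)/2}=\dim\Sel(E/k)[p]$, where $k$ is the quadratic subfield of $\Q(\mu_p)$. By the Cassels--Tate pairing, this has the parity of $\corank_{\Zp}\Sel(E/k)$. For an elliptic curve over $\Q$, the parity of the Selmer corank is given by the root number \cite[Theorem 1.4]{DD}. Apply this to $E$ and to its twist by $k$, whose root numbers have product $(-1)^\epsilon$.
\end{proof}

\section{Choice of the primes}\label{primes}

Fix $b\ge1$, and write $R=R_b$, $B=p^b$ and $M=E[p]\ot R$. In this section, all Kolyvagin primes satisfy $h(q)\ge B$.

The Weil pairing and the map $(x,y)\mapsto x\bar y$ give perfect $R$-valued hermitian Tate pairings $\langle\ ,\ \rangle$ on the local groups $H^1(\Q_\ell,M)$. Our local conditions at the primes dividing $Np$ are their own orthogonal complements. At a Kolyvagin prime $q$, the two summands in \eqref{split} are free of rank one over $R$. Choose a basis of $H^1_\ur$ and the dual basis of $H^1_\tr$, and let $\phi_q$ and $\partial_q$ be the corresponding coordinates. Then
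\[ \langle x,y\rangle=\phi_q(x)\overline{\partial_q(y)}+\partial_q(x)\overline{\phi_q(y)}. \]

The following lemma is a variant of \cite[Proposition 3.6.1]{MR04}.

\begin{lemma}\label{cheb}
Let $V\subset H^1(\Q,M)$ be a finite $R$-submodule, let $\psi\in\Hom_R(V,R)$, and let $k\ge b$. There are infinitely many Kolyvagin primes $q$ with $h(q)=p^k$ at which $V$ is unramified and, for a suitable choice of basis, $\phi_q|_V=\psi$.
\end{lemma}

\begin{proof}
Put $K=\Q(\mu_{p^{b+1}})$ and $K'=\Q(\mu_{p^{k+2}},E[p])$. By Shapiro's lemma, restricting to $K$ and taking the coefficient of $1\in R$ embeds $V$ in $H^1(K,E[p])$. Since $\mathrm{SL}_2(\Fp)$ is perfect, (H2) gives
\[ \Gal(K'/K)=\mathrm{SL}_2(\Fp)\times\Gal(\Q(\mu_{p^{k+2}})/K). \]
The central element $-1$ shows that $H^1(K'/K,E[p])=0$. So $V$ embeds in $\Hom(G_{K'},E[p])$, where $G_{K'}$ is the absolute Galois group.

The image of the evaluation map $G_{K'}\to V^*\ot E[p]$ is a Galois submodule. As $E[p]$ is absolutely irreducible, it has the form $V'\ot E[p]$. The injectivity just proved forces $V'=V^*$.

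Choose $\sigma\in G_K$ which is a non-trivial unipotent on $E[p]$ and acts on $\mu_{p^{k+2}}$ by $1+p^{k+1}$. Fix an isomorphism $E[p]/(\sigma-1)\cong\Fp$. After multiplying $\sigma$ by an element of $G_{K'}$, we may assume that $x(\sigma)\in\Fp$ is the coefficient of $1$ in $\psi(x)$, for every $x\in V$. An $R$-linear map to $R$ is determined by this coefficient. Chebotarev's theorem now provides the primes.
\end{proof}

\begin{proposition}\label{realize}
There is a projective $R$-module $P$, with $e_jP$ of rank $r_j$, and a skew-hermitian form $\beta\equiv0\pmod T$ on $P$, with the following property.

Let $\phi_1,\dots,\phi_d\in\Hom_R(P,R)$, and let $h_1,\dots,h_d\ge B$ be powers of $p$. Then there are $u_1,\dots,u_d\in R$, with $\bar u_i=-u_i$, such that every skew-hermitian matrix $w$ with diagonal $(u_i)$ is realized in the following sense: there are distinct Kolyvagin primes $q_1,\dots,q_d$ with $h(q_i)=h_i$ such that, for $0\le i\le d$, the module $S_b(\{q_1,\dots,q_i\})$ is isomorphic to the radical of the bordered form $\beta_i$.
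\end{proposition}

\begin{proof}
\emph{Step 1: the form $\beta$.} Since $R$ is self-injective, $S_b(\emptyset)$ embeds in a free module. By Lemma \ref{cheb}, there is therefore a finite set $Q_0$ of Kolyvagin primes such that $\cL=\cS^{Q_0}(R)$ embeds in
\[ \cH=\bigoplus_{q\in Q_0}H^1(\Q_q,M). \]
By global duality \cite[Theorem 2.3.4]{MR04}, $\cL$ is its own orthogonal complement in $\cH$. So it has dimension $|Q_0|(p-1)B$. The same argument for $R_0$ shows that $\cL[T]\cong\cS^{Q_0}(R_0)$ has dimension $|Q_0|(p-1)$. Hence $\cL$ is free over $\Omega/T^B$. It is therefore projective over $R$, and it is a direct summand of $\cH$.

Apply Lemma \ref{lagr} to $\cL$ and $\cU=\bigoplus_{q\in Q_0}H^1_\ur$. On the resulting module $P$, put
\[ \beta(x,y)=-\langle\alpha x,y\rangle. \]
This form vanishes modulo $T$, and it is skew-hermitian because $\cU$ is isotropic. Its radical is $\ker\alpha=\cL\cap\cU=S_b(\emptyset)$, which contains $P[T]$. So $P[T]\cong S_0(\emptyset)$, and $e_jP$ has rank $r_j$.

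\emph{Step 2: adding primes.} Consider Kolyvagin primes $q\notin Q_0$ such that $\phi_q$ vanishes on $Y$. No non-zero class of $S_b(\emptyset)$ is trivial at all primes of $Q_0$. So by global duality, $\partial_q:\cS^{Q_0\cup\{q\}}(R)\to R$ is surjective. Its kernel is $\cL$. There is thus a unique class $z_q\in\cS^{Q_0\cup\{q\}}(R)$ with $\partial_q(z_q)=1$ whose image $z_q^0\in\cH$ lies in $P'\oplus Y'$.

The reciprocity law gives
\[ \langle x,z_q^0\rangle=-\phi_q(x)\quad(x\in\cL),\qquad\phi_{q'}(z_q)=-\overline{\phi_q(z_{q'})}, \]
where $q'=q$ is allowed. The first identity shows that $z_q^0\in P'$.

Let $Q$ be a finite set of such primes. Then $\cS^{Q_0\cup Q}(R)=\cL\oplus\bigoplus_{q\in Q}Rz_q$. An element $x+y+\sum c_qz_q$, with $x\in P$ and $y\in Y$, belongs to $S_b(Q)$ exactly when
\[ y=0,\qquad\alpha x=\sum_qc_qz_q^0,\qquad\phi_{q'}(x)+\sum_qc_q\phi_{q'}(z_q)=0\quad(q'\in Q). \]
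Pairing the second equation with $P$, we see that $S_b(Q)$ is the radical of the form obtained by bordering $\beta$ with the functionals $\phi_q|_P$ and the matrix $w_{qq'}=\phi_{q'}(z_q)$.

\emph{Step 3: fixing the diagonal.} When we choose a new prime $q$, Lemma \ref{cheb} lets us prescribe $\phi_q$ on $\cL$ and on the classes $z_{q'}$ of all earlier primes. It does not let us prescribe $\phi_q(z_q)$. We therefore choose many primes and select among them afterwards.

Define finite sets $J_d,\dots,J_1$, in this order, as follows. Let $\Lambda_i$ be the set of all functions $\bigsqcup_{l>i}J_l\to R$, and let $J_i$ be a set with $|R|\,|\Lambda_i|$ elements.

Now let $i$ run from $1$ to $d$. For each $a\in J_i$, choose a new Kolyvagin prime $q=q(a)$ such that
\begin{itemize}
\item $h(q)=h_i$, $\phi_q|_P=\phi_i$ and $\phi_q|_Y=0$;
\item $\phi_q(z_{q'})=F_{q'}(a)$ for every prime $q'$ retained at an earlier stage, where $F_{q'}$ is the label given to $q'$ at that stage.
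\end{itemize}
At least $|\Lambda_i|$ of the primes $q(a)$ have the same value of $\phi_q(z_q)$. Call this value $u_i$. Retain $|\Lambda_i|$ of these primes, and label them bijectively by the functions $F_q\in\Lambda_i$.

Given $w$ with diagonal $(u_i)$, select retained primes $q_d,\dots,q_1$ in this order. If $q_l=q(a_l)$ has been selected for all $l>i$, take a prime $q_i$ retained at stage $i$ whose label sends $a_l$ to $w_{il}$ for all $l>i$. Then $\phi_{q_l}(z_{q_i})=w_{il}$ for $i\le l$, and hence for all $i,l$. Step 2 completes the proof.
\end{proof}

\section{Proof of the main results}\label{proofs}

\subsection{The set $\cM$}

Let $P$ be the projective $R_\infty$-module with ranks $r_j$. For each $b\geq1$, Proposition \ref{realize} gives a form $\beta^{(b)}$ on $P/T^{p^b}$. By compactness, we may restrict $b$ to an infinite sequence along which these forms converge $T$-adically to a skew-hermitian form $\beta\equiv0\pmod T$ on $P$.

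Let $\nu$, $i_0$, $d$ and $\phi_1,\dots,\phi_d$ be attached to $\beta$ as in Proposition \ref{border}. Call an index $i$ \emph{good} if $i_0\le i\le d$, or if $i=\nu=0$. For each $b$, put
\[ h_i=p^{\,b+d+1-\max(i,i_0)}\qquad(1\le i\le d+1). \]
Thus $h_1=\dots=h_{i_0}$, each later term is its predecessor divided by $p$, and $h_{d+1}=p^b$.

Apply Proposition \ref{realize} to the reductions of the $\phi_i$ and to $h_1,\dots,h_d$. We obtain elements $u_i^{(b)}\in R_b$. Passing to a subsequence again, we may assume that they converge to elements $u_i\in R_\infty$. Let $w$ be a completion of the diagonal $(u_i)$ as in Proposition \ref{border}. Let $w^{(b)}$ be the matrix over $R_b$ with diagonal $(u_i^{(b)})$ and with the off-diagonal entries of $w$.

The bordered forms at level $b$ converge to those over $R_\infty$. For a good index $i$, the number $\la_i$ is finite. So for $b$ large in our sequence, the $i$-th form at level $b$ has the same elementary divisors as its limit, and its radical has dimension $\la_i<p^b$.

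Fix one $b$ which is large enough for all good $i$, and put $B=p^b$. Let $q_1,\dots,q_d$ realize $w^{(b)}$, and put $Q_i=\{q_1,\dots,q_i\}$. By Proposition \ref{border} and Lemma \ref{parity},
\begin{equation}\label{chain}
\la_b(Q_i)=\la_i<B\ \text{ for good }i,\qquad\la_d=\epsilon,\qquad\la_2=\la_0+2\ \text{ if }\nu=0.
\end{equation}

Let $\cM$ consist of the integers $q_1\cdots q_dm'$, where $m'$ is a product of distinct silent primes. By (H2), the silent primes have density $p/(2p+2)\ge5/12$. The count in Theorem \ref{main} follows from Wirsing's theorem \cite{W}.

\subsection{The zeros of $f_n$}

Fix $m\in\cM$ and $n\ge1$. For good $i$, put
\[ I_i=\Big[\frac1{eh_i},\frac1{3eh_{i+1}}\Big]\quad(i\geq i_0),\qquad I_0=\Big(0,\frac1{3eh_1}\Big]. \]
Since $p\geq5$, these are disjoint intervals of positive length, arranged in increasing order. Proposition \ref{value}, with $Q=Q_i$ and $Q'=Q_d\setminus Q_i$, gives
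\begin{equation}\label{polygon}
v(f_n(t))=i+x_iv(t)\ \text{ for }v(t)\in I_i,\qquad x_i=p^{n-1}\Big(\la_i+2(p-1)\sum_{i<l\le d}h_l\Big).
\end{equation}
In particular, $f_n\neq0$ for all $n$.

\begin{lemma}\label{symm}
The zeros of $f_n$, with their multiplicities, are stable under the map $\iota(z)=(1+z)^{-1}-1$. They are also stable under $z\mapsto\eta(1+z)-1$ for $\eta\in\mu_{p^{n-1}}$.
\end{lemma}

\begin{proof}
The second assertion follows from \eqref{twist}, since $\rho_n\ot\chi\cong\rho_n$ when $\chi^{p^{n-1}}=1$.

The permutation representation attached to $L_n=\Q(m^{1/p^n})$ is $1\oplus\rho_1\oplus\dots\oplus\rho_n$. By Shapiro's lemma,
\begin{equation}\label{shapiro}
X(E/L_n^\cyc)[1/p]\cong X(E/\Q^\cyc)[1/p]\oplus\bigoplus_{k=1}^nX_{\rho_k}[1/p].
\end{equation}
The module $X(E/\Q^\cyc)$ is torsion by Kato's theorem \cite[Theorem 17.4]{K}. Hence so is $X(E/L_n^\cyc)$. For a curve with good ordinary reduction above $p$ over any number field, the characteristic ideal of a torsion dual cyclotomic Selmer group is invariant under $\gamma\mapsto\gamma^{-1}$ \cite[Theorem 1.14]{G}. Applying this over $L_n$ and over $L_{n-1}$ gives the first assertion.
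\end{proof}

\begin{lemma}\label{mu}
We have $\mu(f_n)\ge\nu$. If $X(E/\Q(\mu_{p^\infty}))$ is finitely generated over $\Zp$, then $\nu=0$.
\end{lemma}

\begin{proof}
Choose $j$ such that the $e_j$-component of the radical of $\beta$ has rank $\nu$. Let $c\geq1$. For all large $b'$ in our sequence, $\beta^{(b')}\equiv\beta\pmod{T^c}$. Multiplying the radical of $\beta$ by $T^{p^{b'}-c}$, we find a copy of $(\Omega/T^c)^\nu$ in $e_jS_{b'}(\emptyset)$. This group embeds in $\Sel(E/\Q(\mu_{p^\infty}))[p]$, which proves the second assertion.

Realize $\rho_n$ on $W=\pi^{j+1}W_n$, taking $j\geq0$. Then $W\ot\Qp/\Zp$ contains $\omega^j$, so $e_jR_{b'}$ embeds in $W\ot\Map(\Ga,\Qp/\Zp)$. By \eqref{Xrho} and left exactness, $X_{\rho_n}/p$ surjects onto $(\Omega/T^c)^\nu$ for every $c$. It therefore has $\Omega$-rank at least $\nu$. Hence $p^\nu$ divides $\det\theta_{\rho_n}=f_n$.
\end{proof}

\begin{proposition}\label{simple}
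All zeros of $f_n$ are simple. Those above $I_d$ are the roots of $((1+T)^{p^{n-1}}-1)^\epsilon$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{newton} to \eqref{polygon}. The zeros fall into three kinds.

\emph{Zeros above $I_d$.} There are $x_d=\epsilon p^{n-1}$ of these. Suppose that $\epsilon=1$. Since $v(\eta-1)>1/e$ for $\eta\in\mu_{p^{n-1}}$, Lemma \ref{symm} gives a free action of $\mu_{p^{n-1}}$ on them. They therefore form one orbit of simple zeros, defined by an equation $(1+z)^{p^{n-1}}=a$ in which $a$ is a principal unit. Stability under $\iota$ gives $a=a^{-1}$, and so $a=1$.

\emph{Zeros between $I_{i-1}$ and $I_i$, where $i_0<i\le d$.} Their valuations add up to $1$. So they are the roots of an Eisenstein polynomial.

\emph{Zeros below $I_{i_0}$.} Their valuations add up to $i_0-\mu(f_n)$. If $\nu\ge1$, this is $0$ or $1$ by Lemma \ref{mu}, and we are done.

Suppose that $\nu=0$. Then $i_0=2$, and \eqref{polygon} for $i=0$ gives $\mu(f_n)=0$. The zeros in question are the roots of a distinguished polynomial $g\in\Zp[T]$ with $v(g(0))=2$. By \eqref{chain},
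\[ \deg g=x_0-x_2=p^{n-1}\big(4(p-1)h_1-2\big)\equiv2\pmod4. \]
If $g$ had a multiple root, it would be the square of an Eisenstein polynomial of odd degree. It would then have an odd number of distinct roots. But $\iota$ preserves valuations and fixes only $0$, so it permutes these roots without fixed points. This is a contradiction.
\end{proof}

\subsection{Orders of vanishing}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\rho=\rho_n\ot\chi$. Part $(i)$ follows from Proposition \ref{simple} and \eqref{twist}. Since $f_\rho$ has at most a simple zero at $T=0$, its order there is the $\Op$-rank of $(X_\rho)_\Ga$. By Mazur's control theorem, this rank is $s_{E,\rho}$; see \cite[Lemma 3.4]{CFKS} and the proof of \cite[Theorem 6.5]{Lim}. For $\rho=\rho_n$, the order is $\epsilon$ by Proposition \ref{simple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainchar}]
Under the hypothesis, $X=X(E/F_\infty)$ is finitely generated over $\Zp[[H]]$ by \cite[Theorem 3.1]{HV}. So $\xi_E$ exists. As $X$ is torsion, $\theta$ is injective, and
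\[ 0\lra\mathcal P\stackrel{\theta}{\lra}\mathcal P\lra X\lra0 \]
is a projective resolution. Since $f_\rho\neq0$, it follows that $H_i(H,W^*\ot X)=0$ for $i\geq1$.

Up to a unit, $\Phi_\rho(\xi_E)$ is the alternating product of the characteristic power series of the groups $H_i(H,W^*\ot X)$, $i\geq0$ \cite[Lemma 3.7]{CF+}. So it is a unit times $f_\rho$.

It remains to show that $f_n(t)\ne0$ when $1+t$ is a root of unity of order $p^a$ with $a\ge n$. In this case $v(t)=1/(eh)$, where $h=p^{a-n}$. By Lemma \ref{mu}, we have $\nu=0$. If $h>h_1$, then $v(t)\in I_0$. If $B<h\le h_1$, then $h=h_i$ for some $i\ge2$, and $v(t)\in I_i$. In both cases, $f_n(t)\ne0$ by \eqref{polygon}. If $h\le B$, then $t$ lies above $I_d$, and $f_n(t)\neq0$ by Proposition \ref{simple}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{layers}]
The corank over $L_n$ exceeds the corank over $\Q$ by $\sum_{k\le n}s_{E,\rho_k}=\epsilon n$. The assertions on torsion and semisimplicity follow from \eqref{shapiro} and Theorem \ref{main}. If $\Sel(E/\Q)=0$, then $r_0=0$. Left exactness of $\cS^\emptyset$ and Nakayama's lemma then give $X(E/\Q^\cyc)=0$.
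\end{proof}

\section{Examples}\label{ex}

\subsection{A curve of rank two}

Let $E$ be the curve $y^2+y=x^3+x^2-2x$. It has rank two, and its conductor and discriminant are $389$. It has $5$, $6$, $9$ and $13$ points over $\mathbb F_2$, $\mathbb F_3$, $\mathbb F_5$ and $\mathbb F_7$. Thus (H1) and (H3) hold for $p=5$ and $p=7$. As $E$ is semistable and the first two counts are coprime, (H2) follows from \cite[Proposition 21]{S72}.

For $p=5$ we have $\epsilon=0$, and for $p=7$ we have $\epsilon=1$. In the second case, for every $m\in\cM$ and every $n$, the series $f_{\rho_n}$ vanishes at $T=0$ and all its zeros are simple. Since $E(\Q)$ has rank two, none of these towers is of the kind treated in \cite[Section 7]{Lim}.

\subsection{A curve of rank zero}

Let $E$ be the curve $y^2+y=x^3-x^2$ of conductor $11$, and take $p=7$. Then $a_7=-2$, the hypotheses (H1)--(H3) hold, and $\Sel(E/\Q)=0$. Here $\epsilon=1$. By Corollary \ref{layers}, for every $m\in\cM$ and every $n$, the Selmer group of $E$ over $\Q(m^{1/7^n})$ has corank exactly $n$, and Greenberg's semisimplicity conjecture holds for $E$ over that field.

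\end{document}
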